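# Non-commutative virtual structure sheaves via gauge fixing and Taylor expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Toda proved that the dg-moduli space of stable sheaves on a projective scheme carries a smooth quasi NCDG structure, and he expressed the resulting NC virtual structure sheaves through the perfect obstruction theory. We give short proofs of both theorems. For the first, we cut the charts out of a cobar construction by the equations of a slice. One gauge fixing lemma then gives their smoothness, their transition maps and their moduli interpretation. For the second, a Taylor expansion reduces the problem to the Poincaré–Birkhoff–Witt theorem.

## 1. Introduction

The aim of this note is to simplify the proofs of the two main theorems of Toda's paper [Tod2]. We begin with the statements, and then compare our arguments with the earlier ones. The definitions are recalled in Sections 2, 4 and 5.

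### 1.1. Quasi NCDG structures

Let $X$ be a connected polarized projective scheme. Let $\alpha$ be a Hilbert polynomial which is primitive, i.e. its values at the integers have greatest common divisor one. The moduli space $M_\alpha$ of stable sheaves is the zero-th truncation of a smooth commutative dg-scheme $(N_\alpha,\mathcal O_{N_\alpha,\bullet})$ [BFHR]. It also has a quasi NC structure [Tod1], whose charts are NC hulls of the functor $h_\alpha$ of families of sheaves over non-commutative bases. The first theorem combines the two.

**Theorem 1.1** (Theorem 5.2; [Tod2, Theorems 1.2 and 5.4]). *The dg-scheme $(N_\alpha,\mathcal O_{N_\alpha,\bullet})$ carries a smooth quasi NCDG structure. Its zero-th truncation is a quasi NC structure $\{V_i^{\rm nc}\}$ on $M_\alpha$ in which each $V_i^{\rm nc}$ is an NC hull of $h_\alpha|_{V_i}$.*

### 1.2. NC virtual structure sheaves

The second theorem computes the K-theory classes attached to such a structure. It applies to $M_\alpha$ when $\operatorname{Ext}^{\ge3}(E,E)=0$ for all $[E]\in M_\alpha$.

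**Theorem 1.2** (Theorem 3.3; [Tod2, Theorem 1.3]). *Let $(N,\mathcal O_{N,\bullet})$ be a $[0,1]$-manifold with zero-th truncation $M$ and perfect obstruction theory $\mathcal E_\bullet$. For every smooth quasi NCDG structure on it and every $d\ge0$,*
$$(\mathcal O_M^{\rm ncvir})^{\le d}=\mathcal O_M^{\rm vir}\otimes\big[S_{\mathcal O_M}L^+_{\mathcal O_M}(\mathcal E_\bullet)^{\le d}\big]\quad\text{in }K_0(M).$$

### 1.3. Idea of the proofs and earlier work

Toda's proof of Theorem 1.1 starts from Kapranov's existence theorem for NC smooth thickenings [Kap, Theorem 1.6.1]. It defines a differential by explicit formulas, and uses the hull and gluing theorems for quiver representations from [Tod1]. We need none of these. We take the equations of a slice for the gauge group and read them in non-commuting variables. The differential is defined by the Maurer–Cartan equation, so its square vanishes by associativity. The rest follows from Lemma 4.2: a point which lies on the slice modulo a central square-zero ideal can be conjugated onto the slice.

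The cobar construction and the use of slices in deformation theory are classical, and a linear slice appears in the example of [Tod2, §5.4]. Dyer–Polishchuk [DP] refine the gluing of NC charts to an algebroid in the unobstructed, underived case. Pridham [Pri] develops a homotopical theory of non-commutative derived moduli. Neither is used here.

Toda's proof of Theorem 1.2 passes through Poisson envelopes. It requires graded versions of [Kap, Theorem 4.2.1] and of Cortiñas's structure theorems [Cor, Theorems 1.4 and 1.6], followed by an induction with the Littlewood–Richardson rule. We replace the three theorems by the direct Proposition 3.2, and the induction by a remark on direct summands.

The ungraded case of that proposition follows from the cited results of Kapranov and Cortiñas. The closest antecedent of our proof is the work of Polishchuk–Tu [PT, §2], who treat a different filtration in the ungraded case. Our surjection is the analogue of their Lemma 2.1.6. Our Taylor expansion is a truncated form of their embedding into a tensor algebra, obtained here from the lifting property alone.

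Apart from standard algebra, we quote three inputs, all of which are also quoted in [Tod2]:

- the commutative moduli spaces of [Kin] and [BFHR];
- a commutative formula of [CFK] (Theorem 2.2);
- the dictionary between families of sheaves and of graded modules (Proposition 5.1), which enters only after the construction is complete.

### 1.4. Plan of the paper

Section 2 collects the definitions. Theorem 1.2 is proved in Section 3. Section 4 constructs quasi NCDG structures for graded modules, and Section 5 deduces Theorem 1.1.

### 1.5. Notation and convention

We work over $\mathbb C$. Commutators, centers, Lie algebras and symmetric powers are taken with the Koszul sign rule. In complete algebras, ideals are understood to be closed and homomorphisms continuous. Families over a non-commutative base are right modules. Passing to opposite algebras gives the left-handed convention of [Tod1] and [Tod2].

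## 2. NC virtual structure sheaves

In this section, we recall the notions of [Kap] and [Tod2] which occur in the two theorems.

### 2.1. NC filtrations

Let $\Lambda$ be a graded algebra. We write $[a_1,\dots,a_k]=[a_1,[a_2,\dots,a_k]]$, and say that this commutator has *length* $k\geq 1$ and *weight* $k-1$. The ideal $F^d\Lambda$ is spanned by the products of commutators of total weight at least $d$. Then $F$ is the smallest decreasing filtration with
$$F^0=\Lambda,\qquad F^aF^b\subset F^{a+b},\qquad [F^a,F^b]\subset F^{a+b+1}.\tag{2.1}$$
Put $\Lambda^{\le d}=\Lambda/F^{d+1}\Lambda$ and $\Lambda^{ab}=\Lambda^{\le0}$. The algebra $\operatorname{gr}_F\Lambda$ is commutative, and the commutator induces a Poisson bracket on it which raises the weight by one. By the definition of $F$, it is generated as a $\Lambda^{ab}$-algebra by the iterated brackets
$$\{a_1,\dots,a_k\},\qquad a_i\in\Lambda^{ab},\quad k\ge2.\tag{2.2}$$
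We call $\Lambda$ *NC nilpotent* if $F^d\Lambda=0$ for some $d$.

**Lemma 2.1** (cf. [Tod1, Lemma 2.2]). *If an endomorphism $\phi$ of $\Lambda$ has $\phi^{ab}=\mathrm{id}$, then $\operatorname{gr}_F\phi=\mathrm{id}$. In particular, $\phi$ is bijective if $\Lambda$ is NC nilpotent.*

*Proof.* The map $\operatorname{gr}_F\phi$ fixes $\Lambda^{ab}$ and the generators (2.2). ∎

A *central extension* is a surjection $B\to B/J$ of NC nilpotent algebras with $J$ central and $J^2=0$. In this case $J$ is a $(B/J)^{ab}$-module. An ungraded algebra $R=\varprojlim R^{\le d}$ is *smooth* if $R^{ab}$ is finitely generated, each $\operatorname{gr}^d_FR$ is a finite $R^{ab}$-module, and homomorphisms from $R$ lift along central extensions.

### 2.2. Quasi NCDG structures

Consider a dg-algebra $(\Lambda,Q)$ whose underlying algebra is a free product
$$\Lambda=R*T(Z),\tag{2.3}$$
where $R$ is smooth and $Z$ is a finite dimensional vector space in negative degrees. Elements of degree zero in $\Lambda^{\le d}$ can be inverted by Ore localization, which commutes with $F$ and $\operatorname{gr}_F$. (See [Kap, §2.1]; no signs arise, since the denominators have degree zero.) The localizations form a sheaf $\widetilde\Lambda^{\le d}$ on $\operatorname{Spec}R^{ab}$. The dg-ringed space
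$$\operatorname{Spf}\Lambda=\big(\operatorname{Spec}R^{ab},\ \varprojlim\widetilde\Lambda^{\le d}\big)$$
is a *smooth affine NCDG structure* on $\operatorname{Spec}\Lambda^{ab}$. Its *zero-th truncation* is the affine NC scheme defined by the algebras $H_0(\Lambda^{\le d})$.

A *smooth quasi NCDG structure* on a commutative dg-scheme $(N,\mathcal O_{N,\bullet})$ consists of such structures $\operatorname{Spf}\Lambda_i$ on the members $U_i$ of an affine open cover, together with isomorphisms
$$\phi_{ij}\colon\operatorname{Spf}\Lambda_j|_{U_{ij}}\xrightarrow{\ \cong\ }\operatorname{Spf}\Lambda_i|_{U_{ij}},\qquad\phi_{ij}^{ab}=\mathrm{id}.$$
No cocycle condition is imposed. The zero-th truncations of these data form a *quasi NC structure* on $M=\operatorname{Spec}\mathcal H_0(\mathcal O_{N,\bullet})$.

### 2.3. Virtual structure sheaves

Let $(N,\mathcal O_{N,\bullet})$ be a smooth commutative dg-scheme. Thus $N$ is smooth and $\mathcal O_{N,\bullet}$ is the symmetric algebra of a negatively graded vector bundle of finite rank. For a dg-module $E$, put
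$$\overline E=E\otimes_{\mathcal O_{N,\bullet}}\mathcal O_M,\qquad[\![E]\!]=\sum_i(-1)^i[\mathcal H_i(E)].$$
The dg-scheme is a *$[0,1]$-manifold* if the dual of $\overline\Omega_{N,\bullet}$ has cohomology only in degrees $0$ and $1$. There is then a quasi-isomorphism $\overline\Omega_{N,\bullet}\to\mathcal E_\bullet=\tau_{\ge-1}\overline\Omega_{N,\bullet}$ onto a two-term complex of vector bundles. This complex is a perfect obstruction theory on $M$, and it defines the virtual structure sheaf $\mathcal O_M^{\rm vir}$.

**Theorem 2.2** ([CFK, Theorem 4.4.2 and the proof of Theorem 3.3]). *Let $E$ be a dg-module on a $[0,1]$-manifold which is locally free of finite rank as a graded module. Then the sum $[\![E]\!]$ is finite, and it equals $\mathcal O_M^{\rm vir}\otimes[\overline E]$ in $K_0(M)$.*

Suppose that a smooth quasi NCDG structure is given. By Lemma 2.1, the maps $\operatorname{gr}_F\phi_{ij}$ satisfy the cocycle condition. So the weight $j$ parts of the algebras $\operatorname{gr}_F\Lambda_i$ glue to a dg-$\mathcal O_{N,\bullet}$-module $\mathcal P^j$. The *$d$-th NC virtual structure sheaf* is
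$$(\mathcal O_M^{\rm ncvir})^{\le d}=\sum_{j=0}^d[\![\mathcal P^j]\!].$$

## 3. Description of NC virtual structure sheaves

In this section, we compute $\operatorname{gr}_F$ for tensor algebras and then for the algebras (2.3). Theorem 1.2 follows.

### 3.1. Tensor algebras

We use two classical theorems, whose graded forms can be found in [Qui, Appendix B]. One is the PBW theorem. To state the other, let $\theta_k\in\mathbb Z[S_k]$ be the operator $v_1\otimes\dots\otimes v_k\mapsto[v_1,\dots,v_k]$ on $k$-fold tensors. The Dynkin–Specht–Wever identity says that, for every Lie algebra $\mathfrak g$, the iterated bracket $b_k\colon\mathfrak g^{\otimes k}\to\mathfrak g$ satisfies
$$b_k\theta_k=k\,b_k.\tag{3.1}$$
In particular $\theta_k/k$ is idempotent.

Let $E$ be a graded module over a commutative graded algebra $A$. The Lie subalgebra of $T_A(E)$ generated by $E$ is $L_A(E)=\bigoplus_{k\geq1}\theta_k(E^{\otimes k})$. We write $L_A^+(E)$ for the sum over $k\ge2$. Length and weight extend to gradings of $S_AL_A(E)$, and a right superscript denotes the weight. Note that $S_A^mL_A(E)^d$ has length $d+m$.

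**Lemma 3.1** (cf. [Kap, Example 4.1.2]). *If $E$ is free locally on $\operatorname{Spec}A_0$, then the natural map $S_AL_A(E)\to\operatorname{gr}_FT_A(E)$ is an isomorphism.*

*Proof.* We may assume $E=A\otimes Y$. Since $A$ is central, we may then assume $A=\mathbb C$. Now $T(Y)$ is the enveloping algebra of $L(Y)$. Let $\Phi_m$ be the span of the products of at most $m$ elements of $L(Y)$, and put
$$F'^{\,d}=\bigoplus_n\Phi_{n-d}\cap Y^{\otimes n}.$$
A product of $m$ commutators of total length $n$ has weight $n-m$, so $F'\subset F$. The inclusions $\Phi_k\Phi_l\subset\Phi_{k+l}$ and $[\Phi_k,\Phi_l]\subset\Phi_{k+l-1}$ show that $F'$ satisfies (2.1), so $F\subset F'$. Therefore $\operatorname{gr}_F^dT(Y)$ agrees in length $d+m$ with $\Phi_m/\Phi_{m-1}$, which is $S^mL(Y)$ by PBW. ∎

### 3.2. Taylor expansion

Let $\Lambda$ be a graded algebra. Put $A=\Lambda^{ab}$, $P=\operatorname{gr}_F\Lambda$ and $I=P^{>0}$. Let $\delta\colon A\to\Omega$ be the universal derivation of degree zero.

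**Proposition 3.2.** (i) *There is a natural surjection of $A$-algebras, preserving $m$ and the weight,*
$$\beta\colon\bigoplus_mS_A^mL_A^+(\Omega)\longrightarrow\bigoplus_mI^m/I^{m+1},\qquad[\delta a_1,\dots,\delta a_k]\longmapsto\{a_1,\dots,a_k\}.$$
(ii) *If $\Lambda$ is of the form (2.3), then $\beta$ is an isomorphism.*

*Proof.* (i) Every Poisson bracket lies in $I$. Hence for $a\in A$, the Leibniz rule shows that $\{a,-\}$ preserves $I^2$ and that
$$\{a,a'u\}\equiv\pm\,a'\{a,u\}\pmod{I^2}\qquad(a'\in A,\ u\in I).$$
Since the bracket is a derivation in each argument, it induces $A$-linear maps
$$\Omega\otimes_A\Omega\to I/I^2,\qquad\Omega\otimes_AI/I^2\to I/I^2.$$
Composing them, we get for each $k\ge2$ an $A$-linear map
$$\bar b_k\colon\Omega^{\otimes k}\to I/I^2,\qquad\delta a_1\otimes\dots\otimes\delta a_k\mapsto\{a_1,\dots,a_k\}.$$
By (3.1) for $\mathfrak g=P$, the map $\bar b_k/k$ sends $[\delta a_1,\dots,\delta a_k]$ to $\{a_1,\dots,a_k\}$. We restrict these maps to $L_A^+(\Omega)$ and extend multiplicatively. The result $\beta$ is surjective by (2.2).

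(ii) It suffices to prove injectivity on $S_A^mL_A^+(\Omega)^d$ for $d,m\ge1$. Put $n=d+m$, and let $T_k$ be the quotient of $T_A(\Omega)$ by the tensors of length greater than $k$. Each $T_{k+1}\to T_k$ is a central extension. Hence the homomorphism
$$\Lambda\to A\to T_1=A\oplus\Omega,\qquad a\mapsto a+\delta a,$$
lifts to a graded homomorphism $\tau\colon\Lambda\to T_n$. Indeed, we lift it on $R$ by smoothness, using the degree zero parts of the $T_k$, and on $Z$ arbitrarily. By Lemma 3.1, $\operatorname{gr}_FT_n$ is the quotient of $S_AL_A(\Omega)$ by the terms of length greater than $n$. Since $A$ is central in $T_n$, we have for $k\ge2$
$$(\operatorname{gr}_F\tau)\{a_1,\dots,a_k\}=[\delta a_1,\dots,\delta a_k]+(\text{terms of length}>k).\tag{3.2}$$

A product of $l$ generators (2.2) of total weight $d$ has total length $d+l$. If $l>m$, it is killed by $\operatorname{gr}_F\tau$. If $l=m$, only the leading terms in (3.2) contribute to its image. Thus $\operatorname{gr}_F\tau$ induces the second arrow in
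$$S_A^mL_A^+(\Omega)^d\xrightarrow{\ \beta\ }(I^m/I^{m+1})^d\longrightarrow S_A^mL_A(\Omega)^d,$$
and the composite is the inclusion of a direct summand. So $\beta$ is injective. ∎

The ideal $I^m$ vanishes in weights less than $m$. In particular, (i) shows that each $P^d$ is a finite $A$-module whenever $A$ is finitely generated.

### 3.3. The formula via the perfect obstruction theory

**Theorem 3.3.** *For a smooth quasi NCDG structure on a $[0,1]$-manifold, we have*
$$(\mathcal O_M^{\rm ncvir})^{\le d}=\mathcal O_M^{\rm vir}\otimes\big[S_{\mathcal O_M}L^+_{\mathcal O_M}(\mathcal E_\bullet)^{\le d}\big].$$

*Proof.* The isomorphisms $\beta$ are natural, so they commute with localization and with the maps $\operatorname{gr}_F\phi_{ij}$. Hence $\mathcal P^j$ has a finite filtration by graded submodules with subquotients $S^mL^+(\Omega_{N,\bullet})^j$, $0\le m\le j$. These are locally free of finite rank. So the filtration splits locally, $\mathcal P^j$ is locally free of finite rank, and Theorem 2.2 gives
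$$[\![\mathcal P^j]\!]=\mathcal O_M^{\rm vir}\otimes\big[\overline{\mathcal P^j}\big]=\mathcal O_M^{\rm vir}\otimes\big[S_{\mathcal O_M}L^+_{\mathcal O_M}(\overline\Omega_{N,\bullet})^j\big].$$
The idempotents $\theta_k/k$ and the symmetrizers exhibit the functor $SL^+(-)^j$ as a natural direct summand of a finite sum of tensor powers. It therefore preserves quasi-isomorphisms of bounded complexes of vector bundles. We replace $\overline\Omega_{N,\bullet}$ by $\mathcal E_\bullet$ and sum over $j\le d$. ∎

## 4. Constructions of quasi NCDG structures

In this section, we prove the analogue of Theorem 1.1 for graded modules.

### 4.1. DG moduli spaces of graded modules

Let $\mathfrak m=\bigoplus_{k>0}\mathfrak m_k$ be a graded algebra without unit, with finite dimensional pieces. Let $W=\bigoplus_{k=p}^qW_k$ be a finite dimensional graded vector space with primitive dimension vector $\gamma$. The spaces
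$$C^n=\operatorname{Hom}_{\rm gr}(\mathfrak m^{\otimes n},\operatorname{End}W),\qquad n\ge0,$$
form a finite dimensional dg-algebra $C$. For $u\in C^n$ and $v\in C^l$, its operations are
$$(\partial u)(a_1,\dots,a_{n+1})=\sum_{i=1}^n(-1)^{n-i}u(\dots,a_ia_{i+1},\dots),$$
$$(uv)(a_1,\dots,a_{n+l})=(-1)^{nl}u(a_1,\dots,a_n)\circ v(a_{n+1},\dots,a_{n+l}).$$
A point $x\in C^1$ is a representation of the quiver with vertices $p,\dots,q$ and $\dim\mathfrak m_{j-i}$ arrows from $i$ to $j$. It is an $\mathfrak m$-module exactly when $\partial x+x^2=0$. The group $G=(C^0)^\times$ acts by conjugation.

Call $x$ *stable* if $\dim W_p\dim W'_q>\dim W_q\dim W'_p$ for all proper non-zero subrepresentations $W'$. The stable locus is a principal $G/\mathbb C^*$-bundle $\pi\colon(C^1)^s\to N_\gamma$ over a smooth quasi-projective variety, which carries a universal representation $(\mathcal V,e)$ (cf. [Kin]). The equation $\partial e+e^2=0$ defines the moduli space $M_\gamma\subset N_\gamma$ of stable modules.

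Let $(B,Q)$ be a dg-algebra in degrees $\le0$. An element $\xi\in C\otimes B$ of degree one is *Maurer–Cartan* if
$$(1\otimes Q)\xi=-(\partial\xi+\xi^2).\tag{4.1}$$
Both $\partial$ and $Q$ vanish on $C^0\otimes B_0$. Hence conjugation by a unit of $C^0\otimes B_0$ preserves (4.1).

Put $Z=\bigoplus_{n\ge2}(C^n)^\vee$, with $(C^n)^\vee$ in degree $1-n$, and let $\eta\in C\otimes Z$ be the tautological element. Using $\mathcal V$ in place of $W$ gives a graded vector bundle $\mathcal Z$ on $N_\gamma$. The dg-structure of [BFHR] is $\mathcal O_{N_\gamma,\bullet}=S(\mathcal Z)$. Its differential has three components, dual to the three terms of
$$\partial(e+\eta)+(e+\eta)^2=(\partial e+e^2)+(\partial\eta+[e,\eta])+\tfrac12[\eta,\eta].$$
In other words, it is the differential for which $e+\eta$ is Maurer–Cartan.

For an open subset $V\subset M_\gamma$ and an ungraded NC nilpotent algebra $B$, let $h_\gamma|_V(B)$ be the set of isomorphism classes of triples $(t,\mathcal W,\psi)$, where

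- $t\colon\operatorname{Spec}B^{ab}\to V$ is a morphism,
- $\mathcal W$ is a $B$-flat family of graded $\mathfrak m$-modules,
- $\psi\colon\mathcal W^{ab}\to t^*\mathcal V$ is an isomorphism.

A natural transformation $h_{V^{\rm nc}}\to h$ from the functor of points of an NC scheme is an *NC hull* if it is bijective on commutative algebras and
$$h_{V^{\rm nc}}(B)\to h(B)\times_{h(B/J)}h_{V^{\rm nc}}(B/J)\tag{4.2}$$
is surjective for every central extension $B\to B/J$.

**Theorem 4.1.** *Every open subset $N\subset N_\gamma$, with the restricted dg-structure, carries a smooth quasi NCDG structure whose truncated charts $V_i^{\rm nc}$ are NC hulls of $h_\gamma|_{V_i}$.*

The proof occupies the rest of this section.

### 4.2. Gauge fixing

A trivialization of $\mathcal V$ on an affine open subset $U\subset N$ turns $e$ into a section $\sigma\colon U\to C^1$ of $\pi$. Its image $\Sigma$ is smooth and locally closed, say of codimension $c$. After replacing $U$ by a principal open neighborhood of a given point, we can write, as schemes,
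$$\Sigma=\{f_0\ne0,\ f_1=\dots=f_c=0\}$$
for polynomials $f_k$ on $C^1$. Put $f=(f_1,\dots,f_c)$. At a point $x\in\Sigma$, the derivative $Df_x$ is onto. Its kernel $T_x\Sigma$ is complementary to the tangent space $[C^0,x]$ of the orbit. Hence the following map is surjective:
$$\rho\colon C^0\otimes\mathcal O(U)\to\mathcal O(U)^{\oplus c},\qquad u\mapsto Df_\sigma([u,\sigma]).$$

Lift the $f_k$ in any way to the free algebra $T((C^1)^\vee)$, and let $R$ be the NC completion of
$$T((C^1)^\vee)\langle f_0^{-1}\rangle/(f_1,\dots,f_c).$$
Then $R^{ab}=\mathcal O(U)$. For NC nilpotent $B$, the tautological element $x\in C^1\otimes R$ identifies $\operatorname{Hom}(R,B)$ with
$$\Sigma(B)=\{y\in C^1\otimes B:\ f_0(y)\in B^\times,\ f(y)=0\}.$$

**Lemma 4.2.** *Let $B\to B/J$ be a central extension, and suppose that $y\in C^1\otimes B$ maps into $\Sigma(B/J)$. Then $gyg^{-1}\in\Sigma(B)$ for some $g\in1+C^0\otimes J$.*

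*Proof.* We have $f(y)\in J^{\oplus c}$, and the image of $y$ in $\Sigma((B/J)^{ab})$ makes $J$ an $\mathcal O(U)$-module. Let $g=1+u$ with $u\in C^0\otimes J$. Since $J$ is central and $J^2=0$,
$$gyg^{-1}=y+[u,y],\qquad f(gyg^{-1})=f(y)+(\rho\otimes\mathrm{id}_J)(u).$$
As $\rho$ is surjective, we can choose $u$ so that the last expression vanishes. The element $f_0(gyg^{-1})$ is a unit because it is a unit modulo $J$. ∎

### 4.3. The charts

The algebra $R$ is smooth. To lift a point of $\Sigma(B/J)$, we lift it arbitrarily to $C^1\otimes B$ and apply Lemma 4.2. The finiteness of $\operatorname{gr}_F^dR$ was noted after Proposition 3.2.

Put $\Lambda=R*T(Z)$ and $\xi=x+\eta\in C\otimes\Lambda$. The right side of (4.1) lies in $C^{\ge2}\otimes\Lambda$, and the coefficients of $\eta$ form a basis of $Z$. So (4.1) defines a unique derivation $Q$ of degree one which vanishes on $R$. With $D=\partial\otimes1+1\otimes Q$ we have $D\xi=-\xi^2$, and hence
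$$(1\otimes Q^2)\xi=D^2\xi=-D(\xi^2)=\xi^2\cdot\xi-\xi\cdot\xi^2=0.$$
Thus $Q^2=0$. Abelianizing (4.1) shows that $\Lambda^{ab}=\mathcal O(U)\otimes S(Z)$ is the dg-algebra $\mathcal O_{N,\bullet}(U)$. Therefore $\operatorname{Spf}\Lambda$ is a smooth affine NCDG structure over $U$.

By construction, $\Lambda$ has the following universal property.

(∗) *Let $B$ be an NC nilpotent dg-algebra in degrees $\le0$. Taking the image of $\xi$ identifies dg-homomorphisms $\Lambda\to B$ with Maurer–Cartan elements of $C\otimes B$ whose $C^1$-component lies in $\Sigma(B_0)$.*

### 4.4. The transition maps

Cover $N$ by open subsets $U_i$ as above, with data $\Sigma_i,\Lambda_i,\xi_i=x_i+\eta_i$. We take them to be complements of hypersurface sections in a fixed projective closure of $N$. Such subsets form a basis which is stable under passing to principal open subsets. Then $U_{ij}$ is principal in both $U_i$ and $U_j$.

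Fix $i$ and $j$. Let $B_{i,d}$ and $B_{j,d}$ be the localizations of $\Lambda_i^{\le d}$ and $\Lambda_j^{\le d}$ to $U_{ij}$. For $d=0$, both equal $\mathcal O_{N,\bullet}(U_{ij})$. The elements $\xi_i^{ab}$ and $\xi_j^{ab}$ express $e+\eta$ in two trivializations. So the transition matrix $g_0$ of $\mathcal V$ satisfies
$$g_0\,\xi_j^{ab}\,g_0^{-1}=\xi_i^{ab}.\tag{4.3}$$
Starting from $g_0$, we construct compatible units $g_d\in C^0\otimes(B_{j,d})_0$ with
$$g_d\,x_j\,g_d^{-1}\in\Sigma_i\big((B_{j,d})_0\big).$$
Given $g_d$, we lift it arbitrarily along the central extension $(B_{j,d+1})_0\to(B_{j,d})_0$, and then correct the lift by Lemma 4.2.

The element $g_d\xi_jg_d^{-1}$ is Maurer–Cartan, so by (∗) it defines a dg-homomorphism $\Lambda_i\to B_{j,d}$. By (4.3), its abelianization is the restriction from $U_i$ to $U_{ij}$. It therefore induces a dg-homomorphism
$$\phi_d\colon B_{i,d}\to B_{j,d},\qquad\phi_d^{ab}=\mathrm{id},$$
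and these maps are compatible as $d$ varies. Exchanging $i$ and $j$ gives a map in the opposite direction. Both composites are bijective by Lemma 2.1, so $\phi_d$ is an isomorphism. Passing to sheaves and to the limit over $d$, we obtain $\phi_{ij}$.

### 4.5. The zero-th truncation

Fix a chart $U$, put $V=U\cap M_\gamma$, and let $V^{\rm nc}$ be the zero-th truncation of $\operatorname{Spf}\Lambda$. By (4.1), the ideal $Q(\Lambda_{-1})\subset R$ is generated by the coefficients of $\partial x+x^2$. Hence
$$h_{V^{\rm nc}}(B)=\{y\in\Sigma(B):\ \partial y+y^2=0\}.$$
For a triple $(t,\mathcal W,\psi)$, the isomorphism $\psi$ and the trivialization of $\mathcal V$ give a homogeneous basis of $\mathcal W^{ab}$. Since $\mathcal W$ is flat and $F^1B$ is nilpotent, any homogeneous lift of this basis is a basis of $\mathcal W$. Therefore
$$h_\gamma|_V(B)=\{y\in C^1\otimes B:\ \partial y+y^2=0,\ y^{ab}\in\Sigma(B^{ab})\}\big/\big(1+C^0\otimes F^1B\big),$$
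where the group acts by conjugation. The map $h_{V^{\rm nc}}\to h_\gamma|_V$, $y\mapsto[y]$, is visibly bijective when $B$ is commutative.

Now let $([y],y')$ be an element of the target of (4.2). Since $F^1B\to F^1(B/J)$ is onto, we may choose the representative $y$ so that it lifts $y'$. Then $f_0(y)$ is a unit, and the entries of $f(y)$ lie in $J'=J\cap F^1B$. By Lemma 4.2 applied to $B\to B/J'$, some $g\in1+C^0\otimes J'$ conjugates $y$ into $\Sigma(B)$. The conjugate has the same class as $y$ and still lifts $y'$. So (4.2) is surjective, and Theorem 4.1 is proved. ∎

## 5. Quasi NCDG structures on the moduli spaces of stable sheaves

In this section, we restate Theorem 4.1 for sheaves. Let $X$ and $\alpha$ be as in §1.1, and let $\mathcal U$ be a universal sheaf on $X\times M_\alpha$.

### 5.1. Sheaves and graded modules

The functor $h_\alpha$ sends an NC nilpotent algebra $B$ to the set of isomorphism classes of triples $(t,\mathcal F,\psi)$. Here $t\colon\operatorname{Spec}B^{ab}\to M_\alpha$ is a morphism, $\mathcal F$ is a $B$-flat coherent sheaf on $X\times\operatorname{Spf}B$, and $\psi\colon\mathcal F^{ab}\to t^*\mathcal U$ is an isomorphism.

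We take $\mathfrak m=\bigoplus_{k>0}H^0(X,\mathcal O_X(k))$ and $\gamma=(\alpha(p),\dots,\alpha(q))$. For $q\gg p\gg0$, the vector $\gamma$ is primitive and the following holds.

**Proposition 5.1** ([BFHR, Corollary 3.4], [Tod1, Proposition 4.13]). *The functor $E\mapsto\bigoplus_{k=p}^qH^0(E(k))$ identifies $M_\alpha$ with an open subscheme of $M_\gamma$, and it induces an isomorphism $h_\alpha\cong h_\gamma|_{M_\alpha}$.*

By definition, the dg-moduli space $(N_\alpha,\mathcal O_{N_\alpha,\bullet})$ is the restriction of $(N_\gamma,\mathcal O_{N_\gamma,\bullet})$ to an open subset with $N_\alpha\cap M_\gamma=M_\alpha$.

### 5.2. Existence of a quasi NCDG structure

**Theorem 5.2.** *The dg-scheme $(N_\alpha,\mathcal O_{N_\alpha,\bullet})$ carries a smooth quasi NCDG structure. The charts $V_i^{\rm nc}$ of its zero-th truncation are NC hulls of $h_\alpha|_{V_i}$.*

*Proof.* Apply Theorem 4.1 to $N=N_\alpha$, and use Proposition 5.1. ∎

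**Remark 5.3.** Two affine NC hulls of one functor map to each other by (4.2), so they are isomorphic by Lemma 2.1. Thus the $V_i^{\rm nc}$ are the local NC structures of [Tod1]. In particular, the completion of $V_i^{\rm nc}$ at $[E]$ is the pro-representable hull of the non-commutative deformation functor of $E$, as in [Tod1, Theorem 1.2].

## References

[BFHR] K. Behrend, I. Ciocan-Fontanine, J. Hwang and M. Rose, *The derived moduli space of stable sheaves*, Algebra Number Theory **8** (2014).

[CFK] I. Ciocan-Fontanine and M. Kapranov, *Virtual fundamental classes via dg-manifolds*, Geom. Topol. **13** (2009).

[Cor] G. Cortiñas, *The structure of smooth algebras in Kapranov's framework for noncommutative geometry*, J. Algebra **281** (2004).

[DP] B. Dyer and A. Polishchuk, *NC-smooth algebroid thickenings for families of vector bundles and quiver representations*, arXiv:1710.00243.

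[Kap] M. Kapranov, *Noncommutative geometry based on commutator expansions*, J. Reine Angew. Math. **505** (1998).

[Kin] A. King, *Moduli of representations of finite-dimensional algebras*, Quart. J. Math. Oxford **45** (1994).

[PT] A. Polishchuk and J. Tu, *DG-resolutions of NC-smooth thickenings and NC-Fourier-Mukai transforms*, Math. Ann. **360** (2014).

[Pri] J. P. Pridham, *Non-commutative derived moduli prestacks*, arXiv:2008.11684.

[Qui] D. Quillen, *Rational homotopy theory*, Ann. of Math. **90** (1969).

[Tod1] Y. Toda, *Non-commutative thickening of moduli spaces of stable sheaves*, Compositio Math. **153** (2017). Numbering as cited in [Tod2].

[Tod2] Y. Toda, *Non-commutative virtual structure sheaves*, arXiv:1511.00318.
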